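\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\usepackage[hidelinks]{hyperref}

\def\R{\mathbb R}
\def\W{\mathcal W}
\def\D{\mathcal D^{1,2}}
\def\E{\mathcal E}
\def\A{\mathcal A}
\def\HH{\mathfrak H}
\def\eps{\varepsilon}
\def\p{\partial}
\def\d{\,\mathrm d}
\def\e{\mathrm e}
\def\ii{\mathrm i}
\def\one{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\kin}[1]{|#1|_{\mathrm{kin}}}
\newcommand{\en}[1]{|#1|_{\mathrm{en}}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\numberwithin{equation}{section}

\title{Derivation of the Anderson-Gross-Pitaevskii equation\\ from many-body quantum dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

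\begin{document}
\maketitle

\begin{abstract}
The cubic Anderson-Gross-Pitaevskii equation is derived from the linear dynamics of $N$ bosons in the Gross-Pitaevskii regime, in dimensions 2 and 3. The bosons are confined by a harmonic trap and subject to a rough potential, which may be a renormalized spatial white noise. We prove that Bose-Einstein condensation is propagated. In dimension 2 this holds for all times and all condensed states of bounded energy per particle. In dimension 3 it holds for well-prepared states during the lifespan of the strong solution. We also obtain the ground state energy and the complete condensation of the ground state. The coupling constant is that of the gas without disorder, even when the noise is regularized at a scale depending on $N$. The proof works at the level of quadratic forms and is based on creation operators dressed with a nearest-neighbour correlation factor.
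\end{abstract}

\section{Introduction}

The subject of this paper is the microscopic origin of the Anderson-Gross-Pitaevskii equation
\begin{equation}\label{AGP}
\begin{cases}\ii\p_t\varphi+\wick{H+\xi}\,\varphi-g|\varphi|^2\varphi=0\\ \varphi(0)=\varphi_0\end{cases}
\end{equation}
on $\R^d$, $d\in\{2,3\}$. Here $H=\Delta-|x|^2$ is the Hermite operator, $\xi$ is a real spatial white noise, $\wick{H+\xi}$ is the renormalized operator and $g>0$. The equation models a trapped Bose-Einstein condensate in a disordered medium. Its Cauchy problem in dimension 2 was solved by Mackowiak \cite{Mac1,Mac2}. The equation without trap is studied in \cite{DW,GUZ,MZ1,DLTV,MZ2}.

To describe a condensate, \eqref{AGP} should follow from the linear Schr\"odinger equation for $N$ bosons, with Hamiltonian
\begin{equation}\label{HN}
\mathcal H_N=-\sum_{j=1}^N\wick{H+\xi}_{x_j}+\sum_{i<j}V_N(x_i-x_j).
\end{equation}
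The relevant limit is the dilute, or Gross-Pitaevskii, regime. We assume that $V_N:\R^d\to[0,+\infty]$ is radial and measurable, that it vanishes for $|x|>N^{-4/5}$ when $N$ is large, and that its scattering length $\mathfrak a_N$ satisfies
\begin{equation}\label{GP}
8\pi N\mathfrak a_N\to g\quad(d=3),\qquad\qquad \frac{4\pi N}{|\log\mathfrak a_N|}\to g\quad(d=2).
\end{equation}
The standard examples are $N^2V(Nx)$ in dimension 3 and $\e^{2N}V(\e^Nx)$ in dimension 2, with $V\geqslant0$ compactly supported. This is not a mean-field limit. The particles are strongly correlated at short distances, and these correlations determine $g$.

For regular external potentials, the ground state in this regime was described by Lieb, Seiringer and Yngvason \cite{LSY1,LSY2,LS}. The time-dependent equation was derived by Erd\H os, Schlein and Yau \cite{ESY1,ESY2}, by other methods in \cite{Pi,BdOS,BS}, and in dimension 2 in \cite{JLP}. With white noise, only Hartree equations have been reached so far. De Vecchi, Ji and Zachhuber \cite{DJZ} derive the Anderson-Hartree equation on $\mathbb T^3$ for bounded interactions, and obtain convergence to the limiting hierarchy for the Coulomb interaction. Anderson-Hartree equations with a harmonic potential are derived in \cite{Mac3}. To our knowledge, no derivation of a local nonlinearity was known with white noise in dimension $d\geqslant2$. The existing proofs in the regime \eqref{GP} use higher order energy estimates, or several derivatives of the condensate. With white noise the gradient of a finite energy state is in general not a function, and multiplication by a smooth function does not preserve the domain of the operator.

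As in \cite{Mac2}, our approach is deterministic once an enhanced noise is given. Let $Y$ be a real function and $\rho=\e^Y$. For a smooth potential $\xi$, a counterterm $c$ and $u=\rho v$,
\begin{equation}\label{formal}
\langle u,-(H+\xi-c)u\rangle=\int\rho^2\big(|\nabla v|^2+|x|^2|v|^2\big)+Z|v|^2,\qquad Z=-\rho^2\big(\Delta Y+|\nabla Y|^2+\xi-c\big).
\end{equation}
This exponential transform comes from \cite{HL}, and it is used to define Anderson operators by their forms in \cite{MvZ,MO,Mac2}. For white noise, $Y$ and $c$ can be chosen so that, when the regularization is removed, $Z=-\nabla\cdot(\rho^2B)+\rho^2U$ with $B$ bounded and $U$ of subquadratic growth. We therefore fix $m\in[0,2)$ and call \emph{enhanced noise} an element of the Banach space
\[
\mathcal X=\big\{\Xi=(Y,B,U):\ Y\in C_b(\R^d,\R),\ B\in L^\infty(\R^d,\R^d),\ \langle x\rangle^{-m}U\in L^\infty(\R^d,\R)\big\}.
\]
We set $Du=\rho\nabla(\rho^{-1}u)$ and define $h=-\wick{H+\xi}$ as the operator associated with the form
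\begin{equation}\label{form}
q(u,u')=\int\overline{Du}\cdot Du'+B\cdot\big(\overline{Du}\,u'+\bar u\,Du'\big)+(|x|^2+U)\,\bar uu'
\end{equation}
on $\D=\rho\W^{1,2}$. All the enhanced noises of \cite{Mac2} are of this type, and so is white noise in dimensions 2 and 3 (see Appendix~\ref{app}). The energy of \eqref{AGP} is
\[
\E(u)=q(u)+\frac g2\int|u|^4 .
\]

We allow the noise in \eqref{HN} to depend on $N$. Throughout the paper, $\mathcal H_N$ is built from an enhanced noise $\Xi_N$, and
\begin{equation}\label{XiN}
\Xi_N\to\Xi\quad\text{in }\mathcal X .
\end{equation}
One can take $\Xi_N=\Xi$, or a regularization of $\Xi$. We write $Q_N$ for the quadratic form of $\mathcal H_N$, and $\gamma^{(k)}_\Psi$ for the $k$-particle reduced density matrix of a normalized symmetric function $\Psi$, with trace one. Our main result is the following.

\begin{theo}[Derivation of the equation]\label{thmdyn}
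Assume \eqref{GP} and \eqref{XiN}. Let $\varphi_0\in\D$ be normalized in $L^2$. Let $\Psi_N$ be normalized symmetric functions in the form domain of $\mathcal H_N$ such that $\gamma^{(1)}_{\Psi_N}\to|\varphi_0\rangle\langle\varphi_0|$ in trace norm. Assume one of the following.
\begin{enumerate}
\item $d=2$ and $\sup_N\frac1NQ_N(\Psi_N)<+\infty$.
\item $d=3$, $\varphi_0\in\mathrm D(h)$ and $\frac1NQ_N(\Psi_N)\to\E(\varphi_0)$.
\end{enumerate}
Let $(I,\varphi)$ be the maximal solution of \eqref{AGP} given by Proposition~\ref{wp}, so that $I=\R$ if $d=2$. Set $\Psi_N(t)=\e^{-\ii t\mathcal H_N}\Psi_N$. Then for every $k\geqslant1$, locally uniformly in $t\in I$,
\[
\Tr\Big|\gamma^{(k)}_{\Psi_N(t)}-|\varphi(t)^{\otimes k}\rangle\langle\varphi(t)^{\otimes k}|\Big|\longrightarrow0 .
\]
\end{theo}

The second result shows that such initial states exist, and describes the ground state.

\begin{theo}[Energy and ground state]\label{thmstat}
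Assume \eqref{GP} and \eqref{XiN}, with $d\in\{2,3\}$.
\begin{enumerate}
\item For every normalized $\varphi_0\in\D$, there are normalized symmetric $\Psi_N$ such that $\gamma^{(1)}_{\Psi_N}\to|\varphi_0\rangle\langle\varphi_0|$ and $\frac1NQ_N(\Psi_N)\to\E(\varphi_0)$.
\item Up to a phase, $\E$ has a unique minimizer $\varphi_*$ on the unit sphere of $L^2$, and $\varphi_*\in\mathrm D(h)$. Moreover $\frac1N\inf\operatorname{spec}\mathcal H_N\to\E(\varphi_*)$. Every normalized symmetric sequence with $\frac1NQ_N(\Psi_N)\to\E(\varphi_*)$ satisfies $\gamma^{(1)}_{\Psi_N}\to|\varphi_*\rangle\langle\varphi_*|$.
\end{enumerate}
\end{theo}

Adding a bounded function to $U$ does not change $\mathrm D(h)$. Hence Theorem~\ref{thmdyn} applies to a gas which is prepared in its ground state and set in motion by a bounded change of the trap. No relation between the speed of convergence in \eqref{XiN} and $N$ is required. Thus the disorder does not modify $g$, even if its correlation length is comparable to the scattering length. Our results give no rate of convergence. We also do not prove that $I=\R$ in dimension 3.

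Let us describe the proof. We let the creation operator of a function $\chi$ insert the new particle with the correlation factor $\min_jf(x_0-x_j)$, where $f$ is the two-body scattering solution. This is Dyson's nearest-neighbour factor \cite{Dy}, used here like the oscillating test functions of Cioranescu and Murat \cite{CM}. The main step, Proposition~\ref{key}, computes the limit of the commutator of this operator with the Hamiltonian, using only a bound on the energy per particle. To use the scattering equation, one has to freeze the weight $\rho$ across a collision. In dimension 3, $N\nabla f$ has size $|r|^{-2}$ and the H\"older exponent of $\rho$ is below $\frac12$, so the resulting error cannot be estimated in $L^2$ for a single pair of particles. Averaging over the $N$ possible partners gains a factor $N^{-1/2}$, after which continuity of $\rho$ is enough. Symmetrizations of this kind are used in \cite{Pi}.

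Proposition~\ref{key} yields both a lower bound on the energy and a Liouville equation for the limiting de Finetti measures. The use of these measures for the dynamics follows \cite{AN,CHPS}. We conclude by a weak-strong uniqueness argument. In dimension 2 it is of Yudovich type \cite{Yu,Og}, and in dimension 3 it uses the square root weight of \cite{Pi}.

\subsection*{Notations and conventions}
\begin{itemize}
\item $\langle\cdot,\cdot\rangle$ is the complex $L^2$ product, antilinear in the first argument, and $\|\cdot\|$ is its norm. The $L^p$ norm is $\|\cdot\|_p$. For a sesquilinear form we write $q(u)=q(u,u)$.
\item $\langle x\rangle^2=1+|x|^2$, $B_r$ is the ball of radius $r$ centred at $0$, and $\W^{1,2}=\{v\in H^1(\R^d):|x|v\in L^2\}$.
\item $\HH_n$ is the space of symmetric functions in $L^2((\R^d)^n)$. An index $j$ on a one-body operator or form means that it acts on the variable $x_j$.
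\item $\rho_N$, $B_N$, $q_N$ and $h_N$ are the objects associated with $\Xi_N$. On many-body functions, $D$ is always built from $\rho_N$.
\item $A\lesssim A'$ means $A\leqslant CA'$ with $C$ independent of $N$, and $o(1)$ refers to $N\to\infty$. All our statements also hold along subsequences.
\end{itemize}

\section{Preliminaries}

\subsection{The scattering solution}

Set $R=2N^{-4/5}$ and
\[
g_N=N\min\Big\{\int_{B_R}2|\nabla f|^2+V_Nf^2:\ f\in H^1(B_R),\ f=1\text{ on }\p B_R\Big\}.
\]
By \cite[Appendix C]{LSSY}, the minimizer $f$ is unique, radial and takes values in $[0,1]$. By definition of the scattering length, $g_N=8\pi N\mathfrak a_N/(1-\mathfrak a_N/R)$ if $d=3$ and $g_N=4\pi N/\log(R/\mathfrak a_N)$ if $d=2$. Hence $g_N\to g$. We extend $f$ by $1$ outside $B_R$.

\begin{lemme}\label{scat}
We have
\begin{equation}\label{fbounds}
N\|\nabla f\|^2+N\int V_Nf^2\lesssim1,\qquad N\|\nabla f\|_1+N\|\nabla f\|_{6/5}\to0 .
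\end{equation}
For each $\ell\in(0,1]$ there is a bounded probability density $\delta_\ell$, supported in $\overline{B_\ell}$ and independent of $N$, with the following property. For $N$ large there is a vector field $K$ with $|K(r)|\lesssim|r|^{1-d}\one_{R\leqslant|r|\leqslant\ell}$, uniformly in $\ell$, such that
\begin{equation}\label{scatid}
N\int2\nabla f\cdot\nabla\Gamma+V_Nf\Gamma=g_N\int\delta_\ell\Gamma-\int K\cdot\nabla\Gamma
\end{equation}
for all $\Gamma\in H^1(\R^d)$ with $\int V_N|\Gamma|^2<\infty$.
\end{lemme}

\begin{proof}
The function $f$ is harmonic for $R/2<|r|<R$, and the Euler-Lagrange equation gives
\[
\int2\nabla f\cdot\nabla\Gamma+V_Nf\Gamma=2f'(R)\int_{\p B_R}\Gamma .
\]
Taking $\Gamma=f$ on $B_R$ shows that $2f'(R)|\p B_R|=g_N/N$. For a test function $\eta\geqslant0$ and $t>0$, the competitor $(f-t\eta)_+$ has no more potential energy than $f$. Hence $f$ is subharmonic in $B_R$, and its flux through $\p B_s$ is nonnegative and nondecreasing in $s$. This gives $N|\nabla f(r)|\lesssim|r|^{1-d}\one_{|r|\leqslant R}$, and \eqref{fbounds} follows.

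Let $\vartheta$ be smooth and nonincreasing, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put
\[
K(r)=g_N\frac{\vartheta(|r|/\ell)\,r}{|\p B_1||r|^d}\one_{|r|>R},\qquad\delta_\ell(r)=-\frac{\vartheta'(|r|/\ell)}{\ell\,|\p B_1||r|^{d-1}} .
\]
For $R<\ell/2$, the divergence theorem gives $\int K\cdot\nabla\Gamma=g_N\int\delta_\ell\Gamma-g_N|\p B_R|^{-1}\int_{\p B_R}\Gamma$. This proves \eqref{scatid}.
\end{proof}

\subsection{De Finetti measures}

We use the quantum de Finetti theorem of St\o rmer and Hudson-Moody in the following form (see \cite[Section 2]{LNR}). Let $\Psi_N\in\HH_N$ be normalized, and assume that $\gamma^{(k)}_{\Psi_N}$ converges in trace norm for every $k$. Then there is a unique phase-invariant Borel probability measure $\mu$ on the unit sphere of $L^2(\R^d)$ such that
\begin{equation}\label{dF}
\lim_N\gamma^{(k)}_{\Psi_N}=\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\d\mu(u)\qquad\text{for all }k.
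\end{equation}
In this situation we write $\Psi_N\to\mu$.

Let $N-n\geqslant1$ be fixed, and let $\Psi\in\HH_{n+1}$ and $\Phi\in\HH_n$ depend on $N$. We denote their variables by $(x_0,X)$ and $X=(x_1,\dots,x_n)$. Let $\alpha$ be a bounded Borel function on the sphere. We say that the pair $(\Psi,\Phi)$ has \emph{symbol} $\alpha$ if, for every bounded operator $A:L^2(\R^d_{x_1})\to L^2(\R^{2d}_{x_0,x_1})$,
\begin{equation}\label{symbol}
\langle\Psi,(A\otimes1)\Phi\rangle\to\int\alpha(u)\langle u\otimes u,Au\rangle\d\mu(u).
\end{equation}
For $\chi\in L^2(\R^d)$, define $a_\chi:\HH_{n+1}\to\HH_n$ by $a_\chi\Psi=\int\bar\chi(x_0)\Psi(x_0,\cdot)\d x_0$. Its adjoint maps $\Phi$ to the symmetrization of $\chi\otimes\Phi$.

\begin{lemme}\label{symbols}
Assume $\Psi_N\to\mu$, and write $z=\langle\chi,u\rangle$ and $z'=\langle\chi',u\rangle$.
\begin{enumerate}
\item For $0\leqslant j<k$, the pair $\big(a_\chi^j\Psi_N,\,(a_\chi^*)^{k-1-j}a_\chi^k\Psi_N\big)$ has symbol $|z|^{2k-2}z$.
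\item Let $T_N\to T$ in norm be bounded self-adjoint one-body operators. Let $\theta$ be real and continuous, $\mathcal N=\frac1{N-1}\sum_{j=1}^{N-1}T_{N,j}$ and $\Phi_\chi=\theta(\mathcal N)a_\chi\Psi_N$. Then $(\Psi_N,\Phi_\chi)$ has symbol $\theta(\langle u,Tu\rangle)z$. Moreover, for every bounded one-body operator $A$,
\[
\langle\Phi_\chi,A_1\Phi_{\chi'}\rangle\to\int\theta(\langle u,Tu\rangle)^2\,\bar zz'\langle u,Au\rangle\d\mu .
\]
\end{enumerate}
\end{lemme}

\begin{proof}
By uniform approximation, we may assume that $\theta$ is a polynomial. Expand the symmetrizations and the powers of $\mathcal N$ as averages over particle labels. The terms in which two labels coincide, or one of them equals $1$, have total weight $O(1/N)$. By symmetry, the other terms are expectations in $\Psi_N$ of bounded operators acting on a fixed number of particles. It remains to apply \eqref{dF}.
\end{proof}

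\section{Construction of the operators}

\subsection{The quadratic forms}

Since $m<2$, the terms of \eqref{form} containing $B$ and $U$ are bounded by $\eps(\|Du\|^2+\|xu\|^2)+C_\eps\|u\|^2$ for every $\eps>0$. Adding the same constant to $U$ and to all the $U_N$ only shifts the energies and multiplies $\varphi(t)$ and $\Psi_N(t)$ by phases. We may thus assume that $|x|^2+U\geqslant0$ and
\begin{equation}\label{coercive}
q(u)\approx\|Du\|^2+\|xu\|^2,\qquad q(u)\geqslant\|u\|^2,\qquad\|u\|_6^2\lesssim q(u),
\end{equation}
and that the same holds for $q_N$, uniformly in $N$. The last bound is the Sobolev inequality for $\rho^{-1}u$. The form $q$ is closed, and $h$ has compact resolvent. By H\"older's inequality and $\|u\|_{18/5}^3\leqslant\|u\|\,\|u\|_6^2$,
\begin{equation}\label{cubic}
|q(u,\chi)|+|\langle|u|^2u,\chi\rangle|\lesssim q(u)\,q(\chi)^{1/2}\qquad\text{if }\|u\|=1 .
\end{equation}

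The forms $q_N(\rho_N\cdot,\rho_N\cdot)$ define isomorphisms $L_N:\W^{1,2}\to(\W^{1,2})'$, which converge in norm by \eqref{XiN}. Since $h_N^{-1}=\rho_NL_N^{-1}\rho_N$, we get $h_N^{-1}\to h^{-1}$ in norm. For $M$ outside the spectrum of $h$, put $P=\one(h<M)$ and $P_N=\one(h_N<M)$. Then $P_N\to P$ and $h_NP_N\to hP$ in norm.

For $n\leqslant N$ particles, we consider
\[
Q_n(\Psi,\Psi')=\sum_{j}q_{N,j}(\Psi,\Psi')+\sum_{i<j}\int V_N(x_i-x_j)\bar\Psi\Psi' .
\]
It is a sum of closed nonnegative forms, hence closed. The operator $\mathcal H_N$ is the self-adjoint operator associated with $Q_N$ in the closure of its form domain in $\HH_N$. For $\Psi\in\HH_n$ we set
\[
\kin\Psi^2=q_{N,1}(\Psi),\qquad\en\Psi^2=\tfrac1nQ_n(\Psi)=q_{N,1}(\Psi)+\tfrac{n-1}2\int V_N(x_1-x_2)|\Psi|^2 .
\]

\begin{lemme}\label[lemme]{compact}
Let $\Psi_N\in\HH_N$ be normalized, with $\kin{\Psi_N}\leqslant C_0$. Then
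\[
\limsup_N\Tr\big|\gamma^{(k)}_{\Psi_N}-P^{\otimes k}\gamma^{(k)}_{\Psi_N}P^{\otimes k}\big|\leqslant2C_0(k/M)^{1/2},
\]
uniformly over such sequences. Along a subsequence $\Psi_N\to\mu$, and $\int q(u)\d\mu\leqslant C_0^2$.
\end{lemme}

\begin{proof}
We have $\Tr((1-P_N)\gamma^{(1)}_{\Psi_N})\leqslant C_0^2/M$ and $1-P^{\otimes k}\leqslant\sum_{j\leqslant k}(1-P_j)$, which gives the first claim. Since $P$ has finite rank, the density matrices are relatively compact in trace norm. Finally $\int q(Pu)\d\mu=\lim\Tr(h_NP_N\gamma^{(1)}_{\Psi_N})\leqslant C_0^2$, and we let $M\to\infty$.
\end{proof}

\subsection{The domain of $h$ and the limit equation}

\begin{lemme}\label{Linf}
For $u\in\mathrm D(h)$, we have $\|u\|_\infty\lesssim\|hu\|$.
\end{lemme}

\begin{proof}
We may assume that $u$ is real. The function $v=\rho^{-1}u$ is a weak solution of
\[
-\nabla\cdot(\rho^2\nabla v+\rho^2Bv)+\rho^2B\cdot\nabla v+\rho^2(|x|^2+U)v=\rho\,hu .
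\]
Since $|x|^2+U\geqslant0$, $|v|$ is a subsolution of the same equation without this potential and with right-hand side $\rho|hu|$. The remaining coefficients are bounded and uniformly elliptic, and $2>d/2$. We conclude by the local boundedness of subsolutions \cite[Theorem 8.17]{GT}, applied on balls of radius one.
\end{proof}

In dimension 2 we have $\|u\|_{2p}^2\lesssim p\,\|u\|^{2/p}q(u)^{1-1/p}$ uniformly in $p\geqslant2$, see \cite{Og}. With $\frac1p+\frac1{p'}=1$, we also have $\|w\|_{2p'}\leqslant\|w\|^{1-2/p}\|w\|_4^{2/p}$ and $\|w\|_4^2\lesssim\|w\|q(w)^{1/2}$. Hence, for $\|u\|\leqslant1$,
\begin{equation}\label{yud}
\int|u|^2|w|^2\lesssim p\,\big(q(u)+q(w)\big)\|w\|^{2-2/p}\qquad(d=2,\ p\geqslant2).
\end{equation}

The next proposition is standard. We include the proof because our class of noises is larger than those of \cite{Mac2,GUZ}.

\begin{prop}\label{wp}
Let $\|\varphi_0\|=1$. If $d=2$ and $\varphi_0\in\D$, equation \eqref{AGP} has a unique solution in $L^\infty(\R,\D)\cap C(\R,L^2)$. If $d=3$ and $\varphi_0\in\mathrm D(h)$, it has a unique maximal solution in $C(I,\mathrm D(h))\cap C^1(I,L^2)$, and $\E(\varphi(t))$ is constant. In both cases $\|\varphi(t)\|=1$.
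\end{prop}

\begin{proof}
Let $d=2$. The Galerkin approximations on the range of $P$ conserve mass and energy. They are bounded in $\D$, and their time derivatives are bounded in the dual space. Since $\D$ is compactly embedded in $L^2\cap L^4$, a subsequence converges to a solution. If $y$ is the squared $L^2$ distance between two solutions, \eqref{yud} gives $|y'|\leqslant Cp\,y^{1-1/p}$. Thus $y(t)\leqslant(C|t|)^p$ for all $p\geqslant2$, and uniqueness follows.

Let $d=3$. Consider the functions $\psi$ on $[-T,T]$ with $\psi(0)=\varphi_0$ and $\|h\psi(t)\|\leqslant\Lambda$, which are $\Lambda$-Lipschitz in $L^2$. They form a complete space for the $L^\infty_tL^2$ distance. By Lemma~\ref{Linf}, $|\psi|^2\psi$ is $C\Lambda^3$-Lipschitz in $L^2$. Hence the solution of $\ii\p_t\tilde\psi=h\tilde\psi+g|\psi|^2\psi$, $\tilde\psi(0)=\varphi_0$, lies in $C_t\mathrm D(h)\cap C^1_tL^2$. Differentiating in time gives $\|\p_t\tilde\psi\|+\|h\tilde\psi\|\leqslant C(\varphi_0)+CT\Lambda^3$. For $\Lambda=2C(\varphi_0)$ and $T$ small, $\psi\mapsto\tilde\psi$ is a contraction. At this regularity the conservation laws follow by differentiation.
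\end{proof}

\begin{lemme}\label{minimizer}
Up to a phase, $\E$ has a unique minimizer $\varphi_*$ on the unit sphere of $L^2$, and $\varphi_*\in\mathrm D(h)$.
\end{lemme}

\begin{proof}
A minimizer exists by compactness. Since $q(|u|)\leqslant q(u)$, we can choose $\varphi_*\geqslant0$. It solves $(h+g\varphi_*^2)\varphi_*=\nu\varphi_*$ for some $\nu$. As $\varphi_*^3\in L^2$, we get $\varphi_*\in\mathrm D(h)\subset L^\infty$. If $\phi$ is a real ground state of $h+g\varphi_*^2$, so is $|\phi|$. By Harnack's inequality and continuity of weak solutions \cite[Theorems 8.20 and 8.22]{GT}, $\phi$ has a strict constant sign. Hence the lowest eigenvalue is simple, and its eigenfunction is not orthogonal to $\varphi_*$. This eigenvalue is therefore $\nu$. Uniqueness follows from the identity
\[
\E(u)-\E(\varphi_*)=q(u)+\int(g\varphi_*^2-\nu)|u|^2+\frac g2\int\big(|u|^2-\varphi_*^2\big)^2,\qquad\|u\|=1.\qedhere
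\]
\end{proof}

\subsection{Dressed creation operators}

In this subsection $N-n\geqslant1$ is fixed. Let $\mathcal T=\rho\,C_c^\infty(\R^d)$, which is dense in $\D$. For $\chi\in\mathcal T$, put $\chi_N=\rho_N\rho^{-1}\chi$. Then $\chi_N$ and $D\chi_N$ are uniformly bounded and supported in a fixed compact set. Write $f_j$, $\nabla f_j$ and $V_j$ for $f$, $\nabla f$ and $V_N$ evaluated at $x_0-x_j$, and define
\[
J(x_0,X)=\min_{1\leqslant j\leqslant n}f_j .
\]
Almost everywhere, at most one of the gradients $\nabla_jJ$ with $j\geqslant1$ is nonzero, and
\begin{equation}\label{J}
0\leqslant J\leqslant f_j,\qquad|\nabla_jJ|\leqslant|\nabla f_j|,\qquad\nabla_0J=-\sum_{j\geqslant1}\nabla_jJ,\qquad|\{x_0:J\neq1\}|\lesssim NR^d\to0 .
\end{equation}
We define $b_\chi:\HH_{n+1}\to\HH_n$ by
\[
b_\chi\Psi(X)=\int\bar\chi_N(x_0)J(x_0,X)\Psi(x_0,X)\d x_0 .
\]
Its adjoint maps $\Phi$ to the symmetrization of $\chi_N(x_0)J\Phi(X)$. Below, $\chi_N$ is evaluated at $x_0$ unless otherwise stated. We constantly use the Leibniz rule $D(Ju)=J\,Du+u\nabla J$.

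\begin{lemme}\label{bounds}
We have $\|b_\chi-a_\chi\|\to0$, $\en{b_\chi\Psi}\lesssim\en\Psi$ and $\en{b_\chi^*\Phi}\lesssim\en\Phi$.
\end{lemme}

\begin{proof}
The first claim follows from \eqref{J}. By the Cauchy-Schwarz inequality in $x_0$, we have $|b_\chi\Psi|^2\lesssim\int|\Psi|^2\d x_0$ and $\|D_1b_\chi\Psi\|\lesssim\|D_1\Psi\|+\|\nabla f\|\,\|\Psi\|$. This gives the second claim. Finally,
\[
Q_{n+1}(\chi_NJ\Phi)\lesssim Q_n(\Phi)+\Big(1+n\int|\nabla f|^2+V_Nf^2\Big)\|\Phi\|^2,
\]
and symmetrization does not increase $Q_{n+1}$.
\end{proof}

Bosonic symmetry enters through the next lemma.

\begin{lemme}[Averaging]\label{avg}
Let $\Psi\in\HH_{n+1}$ and $\Phi\in\HH_n$ satisfy $\kin\Psi+\kin\Phi\lesssim1$. Let $\kappa\geqslant0$ be an even function on $\R^d$, and let $\Omega\subset(\R^d)^n$ be symmetric in $x_2,\dots,x_n$. Then
\begin{align}
\int\kappa(x_0-x_1)|\Psi|\big(|\Phi|+|D_1\Phi|\big)&\lesssim\|\kappa\|_{6/5},\label{avg1}\\
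\int\kappa(x_0-x_1)\one_\Omega|\Phi|\big(|D_0\Psi|+|D_1\Psi|\big)&\lesssim N^{-1/2}\|\kappa\|\,\|\one_\Omega\Phi\|+\|\kappa\|_{6/5}.\label{avg2}
\end{align}
\end{lemme}

\begin{proof}
Estimate \eqref{avg1} follows from H\"older's inequality in $x_0$ and \eqref{coercive}.

For \eqref{avg2}, let $G=\kappa(x_0-x_1)\one_\Omega|\Phi|$, which is symmetric in $x_2,\dots,x_n$. The function $|D_0\Psi|$ is symmetric in $x_1,\dots,x_n$. In its integral against $G$, we may thus replace $G$ by the average of the $n$ functions obtained by exchanging $x_1$ with one of $x_1,\dots,x_n$. In the squared $L^2$ norm of this average, the diagonal terms contribute $\frac1n\|\kappa\|^2\|\one_\Omega\Phi\|^2$. By the inequalities of Young and Sobolev, the other terms contribute at most
\[
\int(\kappa*\kappa)(x_1-x_2)|\Phi|^2\lesssim\|\kappa*\kappa\|_{3/2}\kin\Phi^2\lesssim\|\kappa\|_{6/5}^2 .
\]
The function $|D_1\Psi|$ is symmetric in $x_0,x_2,\dots,x_n$, and we now average over the exchanges of $x_0$ with one of these variables. The diagonal terms are the same. With $X'=(x_3,\dots,x_n)$, the other terms contribute at most
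\begin{multline*}
\int\kappa(x_0-x_1)|\Phi(x_1,x_2,X')|\,\kappa(x_2-x_1)|\Phi(x_1,x_0,X')|\\
=\int\Big(\int\kappa(x_2-x_1)|\Phi(x_1,x_2,X')|\d x_2\Big)^2\d x_1\d X'\lesssim\|\kappa\|_{6/5}^2 .
\end{multline*}
The Cauchy-Schwarz inequality concludes the proof.
\end{proof}

For $\Psi\in\HH_{n+1}$ and $\Phi\in\HH_n$, define
\begin{align*}
\A_0(\Psi,\Phi)&=q_{N,0}(\Psi,\chi_NJ\Phi)+\frac12\sum_{j=1}^n\int V_j\bar\Psi\chi_NJ\Phi,\\
\A_1(\Psi,\Phi)&=\sum_{j=1}^n\int\chi_N\nabla_jJ\cdot\big(\overline{D_j\Psi}\,\Phi-\bar\Psi D_j\Phi\big)+\frac12\sum_{j=1}^n\int V_j\bar\Psi\chi_NJ\Phi .
\end{align*}
The first form is the energy of the inserted particle, and the second accounts for the recoil of the others. When $\Psi$ and $\Phi$ have finite energy, the Leibniz rule gives
\begin{equation}\label{comm}
Q_{n+1}(\Psi,b_\chi^*\Phi)-Q_n(b_\chi\Psi,\Phi)=\A_0(\Psi,\Phi)+\A_1(\Psi,\Phi).
\end{equation}
Indeed, the potential terms in the variables $x_1,\dots,x_n$ cancel, and so do the terms containing $B_N(x_j)$ for $j\geqslant1$.

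\begin{prop}\label{key}
Let $\chi\in\mathcal T$, and let $\Psi\in\HH_{n+1}$ and $\Phi\in\HH_n$ depend on $N$, with $\en\Psi+\kin\Phi\leqslant C_0$. For $N$ large, $\A_0(\Psi,\Phi)$ and $\A_1(\Psi,\Phi)$ are bounded by a constant depending only on $C_0$ and $\chi$. If moreover $(\Psi,\Phi)$ has symbol $\alpha$ and $\int q(u)\d\mu<\infty$, then
\begin{align*}
\A_0(\Psi,\Phi)&\to\int\alpha(u)\Big(q(u,\chi)+\frac g2\langle|u|^2u,\chi\rangle\Big)\d\mu,&
\A_1(\Psi,\Phi)&\to\frac g2\int\alpha(u)\langle|u|^2u,\chi\rangle\d\mu .
\end{align*}
\end{prop}

\begin{proof}
Put
\[
\Theta=\bar\Psi\chi_N\Phi,\qquad\Theta_0=\big(\overline{D_0\Psi}\,\chi_N+\bar\Psi D\chi_N\big)\Phi,\qquad\Theta_1=\chi_N\big(\overline{D_1\Psi}\,\Phi+\bar\Psi D_1\Phi\big),
\]
and, for $i\in\{0,1\}$,
\[
\mathcal M_i=N\int(-1)^i\nabla f_1\cdot\Theta_i+\tfrac12V_1f_1\Theta .
\]
The energy bound gives $N\int V_1|\Psi|^2\lesssim1$. Together with Lemma~\ref{avg} and \eqref{fbounds}, this yields
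\begin{equation}\label{absbound}
N\int|\nabla f_1||\Theta_i|+V_1f_1|\Theta|\lesssim1 .
\end{equation}

\emph{Step 1: reduction to one pair.} We claim that
\begin{equation}\label{step1}
\A_0=q_{N,0}(\Psi,\chi_N\Phi)+\mathcal M_0+o(1),\qquad\A_1=\mathcal M_1+o(1).
\end{equation}
The difference $q_{N,0}(\Psi,\chi_NJ\Phi)-q_{N,0}(\Psi,\chi_N\Phi)$ is the sum of
\[
\int\overline{D_0\Psi}\cdot\nabla_0J\,\chi_N\Phi,\qquad\int B_N(x_0)\cdot\nabla_0J\,\Theta,
\]
and of terms containing the factor $1-J$. The latter are $o(1)$ by \eqref{J}. By \eqref{avg1}, every term in which $\nabla J$ or $N\nabla f_1$ multiplies $\Psi$ without a derivative is $O(N\|\nabla f\|_{6/5})=o(1)$. This applies to the integral containing $B_N$, and to one part of each of $\A_1$, $\mathcal M_0$ and $\mathcal M_1$.

Let $\Omega_j$ be the set of $X$ such that $|x_j-x_l|\leqslant2R$ for some $l\geqslant1$ with $l\neq j$. If $X\notin\Omega_j$ and $|x_0-x_j|\leqslant R$, then $f_l=1$ for all $l\neq j$, so that $J=f_j$. If $|x_0-x_j|>R$, then $V_j$, $\nabla f_j$ and $\nabla_jJ$ vanish. Hence
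\[
|\nabla_jJ+\nabla f_j|\leqslant\one_{\Omega_j}|\nabla f_j|,\qquad0\leqslant V_j(f_j-J)\leqslant\one_{\Omega_j}V_jf_j .
\]
By the inequalities of H\"older and Sobolev,
\[
\|\one_{\Omega_1}\Phi\|^2\lesssim N\|\one_{B_{2R}}\|_{3/2}\kin\Phi^2\lesssim NR^{2d/3}\lesssim N^{-1/15}.
\]
We now replace $\nabla_jJ$ by $-\nabla f_j$, $\nabla_0J$ by $\sum_j\nabla f_j$, and $V_jJ$ by $V_jf_j$. By symmetry, \eqref{avg2} with $\kappa=N|\nabla f|$, and the Cauchy-Schwarz inequality for the potential term, the error is at most a constant times
\[
\Big(N\|\nabla f\|^2+N\int V_Nf^2\Big)^{1/2}\|\one_{\Omega_1}\Phi\|+N\|\nabla f\|_{6/5}=o(1).
\]
After this replacement, the $n$ terms of each sum are equal. Since $n/N\to1$, \eqref{step1} follows from \eqref{absbound}.

\emph{Step 2: freezing the weight.} Let
\[
\omega_0=\frac{\rho_N(x_1)^2}{\rho_N(x_0)^2},\qquad\omega_1=\frac{\rho_N(x_0)^2}{\rho_N(x_1)^2}.
\]
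By definition of $D$, we have $\nabla_i(\omega_i\Theta)=\omega_i\Theta_i$ for $i\in\{0,1\}$. Since $\rho_N\to\rho$ uniformly and $\rho$ is continuous, $\omega_i\to1$ uniformly on the set where $\chi_N(x_0)\neq0$ and $|x_0-x_1|\leqslant R$. By \eqref{absbound}, we may insert the factor $\omega_i$ in $\mathcal M_i$ at the cost of an error $o(1)$.

\emph{Step 3: the scattering equation.} Define
\[
\Gamma_0(r)=\int(\omega_0\Theta)\big|_{x_0=x_1+r}\d x_1\d x_2\cdots\d x_n,\qquad\Gamma_1(r)=\int(\omega_1\Theta)\big|_{x_1=x_0-r}\d x_0\d x_2\cdots\d x_n .
\]
Then $\nabla\Gamma_i$ is given by the same integral with $(-1)^i\omega_i\Theta_i$ in place of $\omega_i\Theta$. By the Cauchy-Schwarz inequality, $\Gamma_i\in H^1(\R^d)$ and $\int V_N|\Gamma_i|^2<\infty$. Hence \eqref{scatid} gives
\[
\mathcal M_i=\frac{g_N}2\int\delta_\ell(x_0-x_1)\,\omega_i\Theta-\frac{(-1)^i}2\int K(x_0-x_1)\cdot\omega_i\Theta_i+o(1).
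\]
We have $N^{-1}\|K\|^2\lesssim(NR)^{-1}\to0$ and $\|K\|_{6/5}\lesssim\ell^{1/2}$. Lemma~\ref{avg} therefore yields
\begin{equation}\label{step3}
\mathcal M_i=\frac{g_N}2\int\delta_\ell(x_0-x_1)\,\omega_i\Theta+O(\ell^{1/2})+o(1).
\end{equation}
All these estimates are uniform in $(\Psi,\Phi)$. Taking $\ell=1$ proves the first assertion.

\emph{Step 4: the limit.} For fixed $\ell$, the integral in \eqref{step3} has the form \eqref{symbol}, with an operator $A$ which converges in norm. Its limit is
\[
\int\alpha(u)\iint\delta_\ell(x-y)\,\omega_i^\infty(x,y)\,\bar u(x)\chi(x)|u(y)|^2\d x\d y\d\mu(u),
\]
where $\omega_i^\infty$ is bounded, continuous and equal to $1$ on the diagonal. The inner integral is $O(\|u\|_3^3)=O(q(u))$ uniformly in $\ell$, and it tends to $\langle|u|^2u,\chi\rangle$ as $\ell\to0$. By dominated convergence, $\mathcal M_i\to\frac g2\int\alpha\langle|u|^2u,\chi\rangle\d\mu$.

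Finally, the functionals $v\mapsto q_N(\rho_Nv,\chi_N)$ converge in the dual of $\W^{1,2}$, in which $L^2$ is dense. So for every $\eps>0$ there is $\eta\in L^2$ such that, for $N$ large and all $u$,
\[
\big|q_N(u,\chi_N)-\langle u,\rho\rho_N^{-1}\eta\rangle\big|\leqslant\eps\,q_N(u)^{1/2},\qquad|q(u,\chi)-\langle u,\eta\rangle|\leqslant\eps\,q(u)^{1/2}.
\]
Applying \eqref{symbol} to $A\phi=\eta\otimes\phi$ and letting $\eps\to0$, we get $q_{N,0}(\Psi,\chi_N\Phi)\to\int\alpha\,q(u,\chi)\d\mu$.
\end{proof}

\section{Anderson-Gross-Pitaevskii limit}

\subsection{The energy}

\begin{prop}\label{lower}
If $\Psi_N\to\mu$, then $\liminf\frac1NQ_N(\Psi_N)\geqslant\int\E(u)\d\mu$.
\end{prop}

\begin{proof}
We may assume that $\en{\Psi_N}$ is bounded, so that $\int q(u)\d\mu<\infty$. Take $n=N-1$. On functions of $(x_0,X)$, not necessarily symmetric, consider the nonnegative form
\[
Q^0(T)=q_{N,0}(T)+\frac12\sum_{j=1}^n\int V_j|T|^2 .
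\]
Then $\frac1NQ_N(\Psi_N)=Q^0(\Psi_N)\geqslant2\re Q^0(\Psi_N,T)-Q^0(T)$ for every $T$.

Let $(\phi_i)$ be an orthonormal basis of the range of $P$, and let $\chi_i\in\mathcal T$. Let $\theta:\R\to[0,1]$ be continuous with compact support, and $\mathcal N=\frac1n\sum_{j\geqslant1}(h_NP_N)_j$. We choose
\[
\Phi_i=\theta(\mathcal N)a_{\phi_i}\Psi_N,\qquad T_0=\sum_i\chi_{i,N}(x_0)\Phi_i(X),\qquad T=JT_0 .
\]
Since $\mathcal N$ commutes with $h_{N,1}$, we have $\kin{\Phi_i}\leqslant\kin{\Psi_N}$. Write
\[
Su=\sum_i\langle\phi_i,u\rangle\chi_i,\qquad\theta_u=\theta(q(Pu)),\qquad q_u(v,v')=q(v,v')+\frac g2\int|u|^2\bar vv' .
\]
The quantity $Q^0(\Psi_N,T)$ is the sum over $i$ of the forms $\A_0(\Psi_N,\Phi_i)$ associated with $\chi_i$. By Lemma~\ref{symbols} and Proposition~\ref{key}, it converges to $\int\theta_u\,q_u(u,Su)\d\mu$.

Next we expand $Q^0(JT_0)$. The terms containing $1-J^2$ are $O(NR^d)$, and those which are linear in $\nabla_0J$ are $O(N\|\nabla f\|_1)$. By \eqref{J},
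\[
Q^0(T)\leqslant q_{N,0}(T_0)+n\int\big(|\nabla f_1|^2+\tfrac12V_1f_1^2\big)|T_0|^2+o(1).
\]
The function $n(|\nabla f|^2+\frac12V_Nf^2)$ is supported in $\overline{B_R}$ and its integral tends to $g/2$. The $\chi_i$ are uniformly continuous. Hence the second term equals $\frac g2\int|T_0(x_1,X)|^2\d X+o(1)$. By Lemma~\ref{symbols}, $\limsup Q^0(T)\leqslant\int\theta_u^2\,q_u(Su)\d\mu$. We have shown that
\[
\liminf\frac1NQ_N(\Psi_N)\geqslant\int2\theta_u\re q_u(u,Su)-\theta_u^2\,q_u(Su)\d\mu .
\]
By \eqref{cubic} and \eqref{coercive}, $|q_u(u,v)|\lesssim q(u)q(v)^{1/2}$ and $q_u(v)\lesssim q(u)q(v)$. Letting $\chi_i\to\phi_i$ in $\D$, we may replace $S$ by $P$. As $\theta$ has compact support, the integrand is then $O(q(u))$ uniformly in $M$. Letting $M\to\infty$, the right-hand side becomes $\int(2\theta-\theta^2)(q(u))\,\E(u)\d\mu$. We conclude by letting $\theta$ increase to $1$.
\end{proof}

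\begin{proof}[Proof of Theorem~\ref{thmstat}]
For the first part, by density and a diagonal argument, we may assume that $\varphi_0\in\mathcal T$. Let $\phi$ be the normalization of $\rho_N\rho^{-1}\varphi_0$. We use the usual Jastrow state
\[
F_k=\prod_{1\leqslant i<j\leqslant k}f(x_i-x_j),\qquad Z_k=\|F_k\phi^{\otimes k}\|^2,\qquad\Psi_N=Z_N^{-1/2}F_N\phi^{\otimes N}.
\]
Write $F_k=\mathsf f\,F_{k-1}(x_2,\dots,x_k)$ with $\mathsf f=\prod_{j\geqslant2}f(x_1-x_j)$. As a function of $x_1$, $\mathsf f$ takes values in $[0,1]$ and equals $1$ outside a set of measure $O(NR^d)$. Since $\phi$ is bounded, $Z_k=(1+o(1))Z_{k-1}$ for $N-2\leqslant k\leqslant N$. For the same reason,
\[
\langle\phi,\gamma^{(1)}_{\Psi_N}\phi\rangle\geqslant(1-o(1))Z_{N-1}/Z_N\to1,
\]
and hence $\gamma^{(1)}_{\Psi_N}\to|\varphi_0\rangle\langle\varphi_0|$.

For fixed $x_2,\dots,x_N$, the Leibniz rule gives
\[
q_N(\mathsf f\phi)=q_N(\phi)+\int|\nabla_1\mathsf f|^2|\phi|^2\d x_1+O\big(NR^d+N\|\nabla f\|_1\big).
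\]
We bound $|\nabla_1\mathsf f|$ by $\sum_j|\nabla f(x_1-x_j)|$ and expand the square. In each term, we bound by $1$ the remaining factors $f$ which involve the two or three particles concerned, except for the factor $f^2$ multiplying $V_N$. With Young's inequality, we obtain
\[
\frac1NQ_N(\Psi_N)\leqslant\big(q_N(\phi)+o(1)\big)\frac{Z_{N-1}}{Z_N}+\frac{g_N}2\|\phi\|_4^4\frac{Z_{N-2}}{Z_N}+C\big(N\|\nabla f\|_1\big)^2\frac{Z_{N-3}}{Z_N}.
\]
The right-hand side tends to $\E(\varphi_0)$. The matching lower bound follows from Lemma~\ref{compact} and Proposition~\ref{lower}.

For the second part, we use Lemma~\ref{minimizer}. The first part gives $\limsup\frac1N\inf\operatorname{spec}\mathcal H_N\leqslant\E(\varphi_*)$. Let $\Psi_N$ be any normalized sequence with $\limsup\frac1NQ_N(\Psi_N)\leqslant\E(\varphi_*)$. Every subsequence has a further subsequence with a limit $\mu$, and Proposition~\ref{lower} gives $\int\E\d\mu\leqslant\E(\varphi_*)$. Thus $\mu$ is carried by $\{\e^{\ii s}\varphi_*:s\in\R\}$, and the energy per particle tends to $\E(\varphi_*)$. This proves both claims.
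\end{proof}

\subsection{The Liouville equation}

The next result holds for all times in both dimensions, and it does not assume condensation.

\begin{prop}\label{liouville}
Let $\Psi_N\in\HH_N$ be normalized, with $\en{\Psi_N}\leqslant C_0$. Along a subsequence, the matrices $\gamma^{(k)}_{\Psi_N(t)}$ converge in trace norm for every $k$, locally uniformly in $t$. The corresponding measures $\mu_t$ satisfy
\begin{equation}\label{enineq}
\int\E(u)\d\mu_t\leqslant\liminf\frac1NQ_N(\Psi_N).
\end{equation}
Let $\chi$ be a $C^1$ function of time with values in a finite-dimensional subspace of $\D$. Let $G\in C^1(\R)$ and $z=\langle\chi(t),u\rangle$. Then, in integrated form,
\begin{equation}\label{liou}
\frac{\mathrm d}{\mathrm dt}\int G(|z|^2)\d\mu_t=2\int G'(|z|^2)\re\Big[\bar z\Big(\langle\dot\chi,u\rangle-\ii q(\chi,u)-\ii g\langle\chi,|u|^2u\rangle\Big)\Big]\d\mu_t .
\end{equation}
\end{prop}

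\begin{proof}
By conservation of energy, $\en{\Psi_N(t)}\leqslant C_0$ for all $t$. First let $\chi\in\mathcal T$ be constant in time, and write $b=b_\chi$ and $\Psi=\Psi_N(t)$. By Lemma~\ref{bounds}, the bounded self-adjoint operator $(b^*)^kb^k$ preserves the form domain of $\mathcal H_N$. Hence $t\mapsto\|b^k\Psi\|^2$ is $C^1$, with derivative $-2\im Q_N(\Psi,(b^*)^kb^k\Psi)$. Since $Q_{N-k}(b^k\Psi)$ is real, $k$ applications of \eqref{comm} give
\begin{equation}\label{deriv}
\frac{\mathrm d}{\mathrm dt}\|b^k\Psi\|^2=-2\im\sum_{j=0}^{k-1}(\A_0+\A_1)\big(b^j\Psi,\,(b^*)^{k-1-j}b^k\Psi\big).
\end{equation}
By Lemma~\ref{bounds} and Proposition~\ref{key}, the right-hand side is bounded uniformly in $N$ and $t$. Moreover,
\[
\|b^k\Psi\|^2=\langle\chi^{\otimes k},\gamma^{(k)}_{\Psi}\chi^{\otimes k}\rangle+o(1)
\]
uniformly in $t$. By polarization and density of $\mathcal T$ in $L^2$, all the matrix elements of $\gamma^{(k)}_{\Psi_N(t)}$ are asymptotically equicontinuous in $t$. The first claim follows from Lemma~\ref{compact}, the Arzel\`a-Ascoli theorem and a diagonal argument. Proposition~\ref{lower} gives \eqref{enineq}.

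Since $\|b-a_\chi\|\to0$, Lemma~\ref{symbols} shows that each pair in \eqref{deriv} has symbol $|z|^{2k-2}z$ with respect to $\mu_t$. By Proposition~\ref{key}, for every $t$ the right-hand side of \eqref{deriv} converges to
\[
-2k\int|z|^{2k-2}\im\Big[z\big(q(u,\chi)+g\langle|u|^2u,\chi\rangle\big)\Big]\d\mu_t .
\]
Integrating in time and using dominated convergence, we obtain \eqref{liou} for $G(s)=s^k$.

Now let $\chi(t)=\sum_ic_i(t)\chi_i$ be a finite sum with $\chi_i\in\mathcal T$ and $c_i\in C^1$. Then \eqref{deriv} contains $k$ further terms, in which one factor $b_\chi$ is replaced by $b_{\dot\chi}$. They are locally uniformly bounded. By Lemma~\ref{bounds} and \eqref{dF}, their sum converges to $2k\int|z|^{2k-2}\re(\bar z\langle\dot\chi,u\rangle)\d\mu_t$. So \eqref{liou} holds for such $\chi$ and polynomial $G$. By \eqref{cubic} and \eqref{enineq}, its integrated form is continuous with respect to $\chi_i\in\D$ and $G\in C^1_{\mathrm{loc}}$. The general case follows by density.
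\end{proof}

\subsection{Propagation of condensation}

\begin{proof}[Proof of Theorem~\ref{thmdyn}]
Starting from any subsequence, extract a further subsequence as in Proposition~\ref{liouville}. For $u$ in the unit sphere and $t\in I$, write
\[
z=\langle\varphi(t),u\rangle,\qquad w=u-z\varphi(t),\qquad r^2=\|w\|^2=1-|z|^2 .
\]
By assumption, $r=0$ for $\mu_0$-almost every $u$. It is enough to prove that $r=0$ $\mu_t$-almost everywhere for each $t\in I$. We consider $t\geqslant0$ in a compact subinterval of $I$, and allow constants to depend on this interval. Negative times are treated in the same way.

We apply \eqref{liou} with $\chi=P\varphi$, which solves $\ii\dot\chi=h\chi+gP(|\varphi|^2\varphi)$. The terms containing $h$ cancel. The function $|\varphi|^2\varphi$ is bounded in $L^2$, and $P\varphi(t)\to\varphi(t)$ boundedly in $\D$ as $M\to\infty$. By \eqref{cubic} and \eqref{enineq} we can pass to the limit. For every $G\in C^1$, we obtain
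\begin{equation}\label{relative}
\int G(r^2)\d\mu_t=G(0)-\int_0^t\int G'(r^2)\,\mathcal I\d\mu_s\d s,\qquad\mathcal I=2g\im\Big[\bar z\big\langle\varphi,(|u|^2-|\varphi|^2)u\big\rangle\Big].
\end{equation}
The part $z\varphi$ of the last factor $u$ does not contribute to the imaginary part. Since
\[
\big||u|^2-|\varphi|^2\big|\leqslant r^2|\varphi|^2+2|\varphi||w|+|w|^2
\]
and $\varphi$ is bounded in $L^6$, we get
\begin{equation}\label{I}
|\mathcal I|\lesssim r^3+\int|\varphi|^2|w|^2+|\varphi||w|^3 .
\end{equation}

\emph{Dimension 2.} We have $|\varphi||w|^3\leqslant(|\varphi|^2+|w|^2)|w|^2$ and $q(\varphi)+q(w)\lesssim q(u)$. Using \eqref{yud} with $p=\log(\e^2/r^2)$, we find
\[
|\mathcal I|\lesssim q(u)\,r^2\log(\e^3/r^2).
\]
For $\eps\in(0,1]$, choose $G$ such that, on $[0,1]$,
\[
G(s)=\int_0^s\frac{\mathrm d\sigma}{(\sigma+\eps)\log\big(\e^3/(\sigma+\eps)\big)} .
\]
The function $\sigma\log(\e^3/\sigma)$ is increasing on $(0,2]$, so $|G'(r^2)\mathcal I|\lesssim q(u)$. By \eqref{relative} and \eqref{enineq}, $\int G(r^2)\d\mu_t\lesssim t$ uniformly in $\eps$. As $\eps\to0$, $G(r^2)$ increases to $+\infty$ whenever $r>0$. Hence $r=0$ $\mu_t$-almost everywhere.

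\emph{Dimension 3.} By Lemma~\ref{Linf}, $\varphi$ is bounded. Since $\|w\|_3^3\leqslant\|w\|^{3/2}\|w\|_6^{3/2}$, estimate \eqref{I} and Young's inequality give
\[
|\mathcal I|\lesssim r^2+r^{3/2}q(w)^{3/4}\lesssim r\big(r+q(w)\big).
\]
We take $G(s)=\sqrt{s+\eps}$ on $[0,1]$ in \eqref{relative} and let $\eps\to0$. With $\beta(t)=\int r\d\mu_t$, this yields
\begin{equation}\label{beta}
\beta(t)\lesssim\int_0^t\Big(\beta(s)+\int q(w)\d\mu_s\Big)\d s .
\end{equation}
By convexity of $u\mapsto\int|u|^4$, and because $h\varphi$ and $|\varphi|^2\varphi$ are bounded in $L^2$,
\[
\E(u)\geqslant\E(z\varphi)+2\re\big\langle zh\varphi+g|z\varphi|^2z\varphi,w\big\rangle+q(w)\geqslant\E(\varphi)-Cr+q(w).
\]
By \eqref{enineq}, the assumption on the initial energy and Proposition~\ref{wp}, we have $\int\E\d\mu_s\leqslant\E(\varphi_0)=\E(\varphi(s))$. Therefore $\int q(w)\d\mu_s\lesssim\beta(s)$. Inserting this in \eqref{beta}, Gronwall's lemma gives $\beta=0$.
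\end{proof}

\appendix
\section{White noise as an enhanced noise}\label{app}

Let $(\Delta_j)_{j\geqslant-1}$ be the Littlewood-Paley projectors. We denote by $\mathcal C^{-\sigma}_{-\delta}$ the space of distributions $Z$ such that $\sup_j2^{-j\sigma}\|\langle x\rangle^{-\delta}\Delta_jZ\|_\infty<\infty$. The next lemma is a version of the localization of \cite{GH}.

\begin{lemme}\label{split}
Let $0<\sigma<1$, $\delta>0$ and $m>\delta/(1-\sigma)$. There is a bounded linear map $Z\mapsto(F,G)$ from $\mathcal C^{-\sigma}_{-\delta}$ to $L^\infty\times\langle x\rangle^mL^\infty$ such that $Z=-\nabla\cdot F+G$.
\end{lemme}

\begin{proof}
Assume that $Z$ has norm one. For $j\geqslant0$, the field $F_j=\nabla(-\Delta)^{-1}\Delta_jZ$ satisfies $-\nabla\cdot F_j=\Delta_jZ$ and $|F_j|\lesssim2^{-j(1-\sigma)}\langle x\rangle^\delta$. Choose $0<\eps<(1-\sigma)/\delta$ such that $\delta+\sigma/\eps\leqslant m$. Let $\vartheta\in C_c^\infty(\R^d)$ be equal to $1$ on $B_1$, and $\vartheta_j(x)=\vartheta(2^{-j\eps}x)$. Put
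\[
F=\sum_{j\geqslant0}\vartheta_jF_j,\qquad G=\Delta_{-1}Z+\sum_{j\geqslant0}\big((1-\vartheta_j)\Delta_jZ+\nabla\vartheta_j\cdot F_j\big).
\]
Then $|F|\lesssim\sum_j2^{-j(1-\sigma-\eps\delta)}<\infty$. Only the indices with $2^{j\eps}\leqslant|x|$ contribute to the sum defining $G(x)$, so $|G(x)|\lesssim\langle x\rangle^{\delta+\sigma/\eps}$.
\end{proof}

Suppose that $Y\in C_b$, and that the distribution $Z$ in \eqref{formal} is the sum of a function $O(\langle x\rangle^m)$ with $m<2$ and of an element of $\mathcal C^{-\sigma}_{-\delta}$ with $\delta<2(1-\sigma)$. Up to increasing $m<2$, Lemma~\ref{split} writes the form \eqref{formal} as \eqref{form}, and $\Xi\in\mathcal X$ depends continuously on these data.

\emph{Dimension 2.} An enhanced noise of \cite[Section 3.1]{Mac2} is a pair $(Y,Z')$ in the Hermite-Sobolev space $\W^{1-s,\mathsf q}\times\W^{-s,\mathsf q}$, with $s+2/\mathsf q<\kappa<\frac12$. It defines the form \eqref{formal} with $Z=-\rho^2(|x|^2Y+Z')$. By \cite[Lemmas 2.1 and 3.2]{Mac2}, $Y$ belongs to the H\"older space $\mathcal C^{1-\kappa}$, $|x|^2Y=O(\langle x\rangle^{1+\kappa})$ and $Z'\in\mathcal C^{-\kappa}_{-\kappa}$. Since $1-\kappa>\kappa$, we have $\rho^2Z'\in\mathcal C^{-\kappa}_{-\kappa}$, and the previous discussion applies. For white noise, $Y=(-H)^{-1}\xi$ and $Z'=\wick{|\nabla Y|^2}$ are constructed in \cite[Section 3]{Mac1} as almost sure limits of their regularizations.

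\emph{Dimension 3.} We use the stochastic objects behind the energy formulation of Mouzard and Zachhuber \cite[Section 3 and the appendix on stochastic bounds]{MZ2}; see \cite{MO} for the torus. For a regularization $\xi_\eps$ of white noise on $\R^3$, there are constants $c_\eps$ and random fields $Y_\eps$ with the following properties. The fields $Y_\eps$ converge uniformly to a bounded continuous function, and the corresponding distributions $Z_\eps$ in \eqref{formal} converge in $\mathcal C^{-1/2-\kappa}_{-\delta}$ for all $\kappa,\delta>0$. Taking $\kappa$ and $\delta$ small, we obtain $\Xi\in\mathcal X$ almost surely.

In both cases, Theorems~\ref{thmdyn} and~\ref{thmstat} apply to almost every realization of the noise with $\Xi_N=\Xi$. They also apply along every sequence of regularizations for which the above objects converge.

\end{document}
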